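\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem*{ECtheorem}{End Curve Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\begin{document}
\title[A short proof of the End Curve Theorem]
{A short proof of the End Curve Theorem for normal complex surface
  singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the End Curve Theorem of Neumann and Wahl:
  a normal surface singularity with rational homology sphere link that
  has an end curve function at each leaf of a good resolution tree is
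  a splice quotient, with roots of these functions as coordinates.

  The proof rests on one elementary statement about leading terms of
  functions on the resolution. This statement yields the semigroup and
  congruence conditions as well as the splice equations, and a
  comparison of two lengths shows that no other equations are needed.
  We use no semigroup theory, Milnor numbers or cohomology of line
  bundles, and no structure theorem for splice equations.
\end{abstract}
\maketitle

Throughout this paper $(X,o)$ is a normal complex surface singularity
whose link $\Sigma$ is a rational homology sphere ($\Q$HS). We fix a
good resolution $\tilde X\to X$, which need not be minimal. Its
exceptional divisor $E=\bigcup E_v$ consists of rational curves, and
its dual graph $\Gamma$ is a tree, with leaves $v_1,\dots,v_t$. The
finite group $D=H_1(\Sigma)$ is the covering group of the
\emph{universal abelian cover} $(V,0)\to(X,o)$, a finite map of normal
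germs that is unramified off $o$.

Neumann and Wahl \cite{nw1} attach to $\Gamma$ a diagonal action of
$D$ on $\C^t$ and, when $\Gamma$ satisfies their semigroup and
congruence conditions, systems of $t-2$ equivariant ``splice
equations.'' The quotient by $D$ of the zero set of such a system is a
\emph{splice quotient}. The definitions are given in Section
\ref{sec:splice}.

An \emph{end curve} for the leaf $v_i$ is a smooth curve germ
$C_i\subset\tilde X$ that meets $E$ transversally at a point lying
only on $E_{v_i}$. An \emph{end curve function} is a function
$z_i\in\calO_{X,o}$ whose zero set is the image of an end curve; it
may vanish there to any order. As in \cite{nw3}, this is identified,
by means of \cite{neumann81}, with the condition that $z_i$ cut out
the \emph{end knot}, the meridian of $E_{v_i}$ in $\Sigma$. If
$\Gamma$ has just one vertex we count it as two leaves and take
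disjoint end curves. (Then $X$ is a cone over a rational normal curve,
and this is always possible.)

The theorem to be proved is the following.

\begin{ECtheorem}[Neumann and Wahl \cite{nw3}]
  Let $(X,o)$ be a normal surface singularity with $\Q$HS link, and
  let $z_1,\dots,z_t$ be end curve functions for the leaves of
  $\Gamma$. Then $(X,o)$ is a splice quotient. More precisely,
  $\Gamma$ satisfies the semigroup and congruence conditions, and
  suitable roots $x_i$ of the $z_i$ embed $(V,0)$ equivariantly in
  $\C^t$, with ideal generated by an equivariant system of splice
  equations.
\end{ECtheorem}

The converse, that a splice quotient has end curve functions, is part
of the earlier result \cite[Theorem 7.2]{nw1}; we neither use nor
reprove it. Cases of the theorem known before \cite{nw3} include
weighted homogeneous singularities \cite{neumann83}, integral homology
sphere links \cite{nw2}, and rational and minimally elliptic
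singularities \cite{okuma06}.

We know of three earlier proofs. Neumann and Wahl develop an
equivariant theory of value semigroups, bound the number of gaps of
such a semigroup, compare the bound with a Milnor number, and conclude
with the main theorem of \cite{nw1}. Okuma \cite{okuma10} replaces the
semigroup theory by ring theory and the combinatorics of monomial
cycles. Braun \cite{braun} first shows that the divisorial filtration
of $\calO_{V,0}$ is generated by monomials. For this he works with the
``natural'' line bundles on $\tilde X$ and on the singularities
defined by subgraphs of $\Gamma$, and proves by a joint induction a
generation statement and an extension statement for their sections
(see also \cite{nemethi}).

Our approach is closest to Braun's, and Proposition
\ref{prop:generate} below is his theorem. The simplification is to
follow a single leading term of a single function instead of a space
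of sections (Theorem \ref{th:leading}). The only functions that have
to be extended from a subgraph are then monomials, for which extension
is trivial, and the induction treats vertices of all valencies alike.
At the end we identify the ideal of $V$ by a length count, so we need
not know in advance that splice equations define a normal, or even a
reduced, surface.

Several smaller steps are borrowed. The description of admissible
monomials by their divisors is Okuma's \cite{okuma06}, as is the idea
of approximating functions on the resolution by monomials. The
extension argument of Lemma \ref{le:extend} is in \cite{braun}, and so
is the use of two branches at a node to treat a third. The linear
relations in \ref{ss:equations}, the restriction to the curve $x_1=0$,
and the propagation of zeros in \ref{ss:ideal} come from
\cite{nw1,nw2,nw3}. Cancelling leading terms for a rank two valuation
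is the usual ``subduction'' (see, e.g., \cite{kaveh-manon}). We
believe that Theorem \ref{th:leading}, its use for both halves of the
problem, and the final count are new. Our knowledge of the method of
\cite{okuma10} is limited to its abstract, so there may be overlaps
with that paper which are not recorded here.

\medskip
After the definitions in Section \ref{sec:splice} and an outline in
Section \ref{sec:overview}, we set up notation in Section
\ref{sec:orders} and prove the statement on leading terms in Section
\ref{sec:leading}. The End Curve Theorem is deduced in Section
\ref{sec:proof}, with two small computations postponed to Section
\ref{sec:comp}. Section \ref{sec:cor} records two consequences.

\section{Splice quotient singularities}\label{sec:splice}

The definitions in this section are those of \cite{nw1,nw3}. We write
$u\sim v$ for adjacent vertices and $\delta_v$ for the valency of $v$
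in $\Gamma$. A \emph{node} is a vertex with $\delta_v\ge3$.

\subsection{Linking numbers}
Let $A=(E_u\cdot E_v)$ be the intersection matrix. It is negative
definite, and $|D|=\det(-A)$. The \emph{linking numbers} are given by
$$(\ell_{uv})=-|D|\,A^{-1}.$$
For $v\sim w$ let $\Gamma_{vw}$ be the component of $\Gamma-\{v\}$
containing $w$. The \emph{splice diagram weight} $d_{vw}>0$ is the
determinant of minus the intersection matrix of $\Gamma_{vw}$.
Cramer's rule for a tree (\cite[Lemma 20.2]{en}, \cite[Theorem
12.2]{nw1}) reads
\begin{equation}\label{eq:cramer}
  \ell_{uu'}=\prod_{v\in[u,u'],\ w\notin[u,u'],\ v\sim w}d_{vw}\,,
\end{equation}
where $[u,u']$ is the path from $u$ to $u'$. In particular, all
linking numbers are positive.

\subsection{Action of the discriminant group}\label{ss:action}
The group $D$ is the cokernel of $A$. It is generated by the classes
$e_v$ of the meridians of the $E_v$, with relations
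$E_v^2\,e_v+\sum_{u\sim v}e_u=0$, and it carries the non-degenerate
$\Q/\Z$--valued form $e_u\cdot e_v=-\ell_{uv}/|D|$. Let
$Y_1,\dots,Y_t$ be coordinates on $\C^t$. An element $e\in D$ acts by
multiplying $Y_i$ by $\exp(2\pi\sqrt{-1}\;e\cdot e_{v_i})$.

Using the relations from the leaves inward, one sees that the
$e_{v_i}$ generate $D$. Hence every character of $D$ is the character
of a Laurent monomial in the $Y_i$.

\subsection{Splice equations}
For $v\in\Gamma$, give $Y_i$ the \emph{$v$--weight} $\ell_{vv_i}$. Let
$v$ be a node with neighbors $w_1,\dots,w_{\delta_v}$. An
\emph{admissible monomial} $M_{vj}$ is a monomial of $v$--weight
$\ell_{vv}$ in the variables $Y_i$ with $v_i\in\Gamma_{vw_j}$. A
\emph{system of splice equations} consists of equations
$$\sum_{j=1}^{\delta_v}a_{vij}M_{vj}+H_{vi}=0,\qquad
v\text{ a node},\quad 1\le i\le\delta_v-2,$$
where, for each $v$, the maximal minors of $(a_{vij})$ are all
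nonzero, and $H_{vi}$ is a convergent power series whose monomials
have $v$--weight $>\ell_{vv}$. There are $t-2$ equations in all. The
system is \emph{equivariant} if, for each $v$, the $M_{vj}$ and
$H_{vi}$ transform by one and the same character of $D$.

The \emph{semigroup condition} asks that admissible monomials exist.
The \emph{congruence condition} asks that those at each node can be
chosen with a common character.

\section{Overview of the proof}\label{sec:overview}

\subsection{}
Let $B=E\cup C_1\cup\dots\cup C_t$. The hypothesis makes every divisor
that is supported on $B$ and has degree zero on all $E_v$ the divisor
of a Laurent monomial in the $x_i$. From this we deduce that, at a
double point of $B$, the leading term of a function is also that of a
Laurent monomial which vanishes at least as much as the function on
all curves beyond that point.

\subsection{}
Applied to a function with a simple zero on the curve of a node, this
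gives an admissible monomial. Applied at the point $C_1\cap E$, it
shows that every eigenfunction on $V$ lies in the ideal of the
monomials that vanish at least as much along $E$.

\subsection{}
It follows that the $x_i$ embed $V$ and satisfy splice equations.
Modulo $Y_1$ and $Y_2$, the ideal of these equations and the ideal of
$V$ both have colength $\ell_{v_1v_2}$, and this forces them to be
equal.

\section{Orders of vanishing}\label{sec:orders}

From now on the end curve functions $z_i$ are given. Let $T$ be the
dual tree of the normal crossing divisor $B$. It arises from $\Gamma$
by attaching a new vertex $*_i$, called an \emph{arrowhead}, to each
$v_i$; we put $E_{*_i}=C_i$. Every vertex of $\Gamma$ has at least two
neighbors in $T$. Adjacency will refer to $T$ until the end of Section
\ref{sec:proof}.

Let $n_i$ be the order of $z_i$ along $C_i$. On $X-\{o\}$ an $n_i$--th
root of $z_i$ exists locally, and its monodromy is abelian. So it
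lifts to a single-valued function on $V-\{0\}$, which extends by
normality to $x_i\in\calO_V:=\calO_{V,0}$. The function $x_i$ vanishes
to order one along each branch of its zero set.

An \emph{eigenfunction} is a meromorphic germ $f$ on $V$ that
transforms by a character of $D$. Then $f^{|D|}$ is meromorphic on
$\tilde X$, and for $u\in T$ we put
$$\ord_uf=\tfrac1{|D|}\ord_{E_u}\bigl(f^{|D|}\bigr),\qquad
\ord_u0=\infty.$$
These orders obey the usual rules for products, and for sums of
eigenfunctions with the same character.

Continuation around a meridian of $E_v$ multiplies a nonzero
eigenfunction $f$ by $\exp(2\pi\sqrt{-1}\ord_vf)$. With the convention
of \cite{nw3}, in which the class of a loop sends the endpoint of a
lift to its starting point, this says
\begin{equation}\label{eq:char}
  f\circ e_v=\exp(-2\pi\sqrt{-1}\ord_vf)\,f .
\end{equation}

Call a family of numbers $(a_u)$ \emph{balanced at} $v\in\Gamma$ if
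\begin{equation}\label{eq:balance}
  a_vE_v^2+\sum_{u\sim v}a_u=0 .
\end{equation}
The orders of a Laurent monomial in the $x_i$ are balanced at every
$v\in\Gamma$, because a principal divisor has degree zero on $E_v$.
Its orders at the arrowheads are its exponents. Since $A$ is
invertible, a family that is balanced on all of $\Gamma$ is determined
by its values at the arrowheads. In particular
$$\ord_vx_i=\ell_{vv_i}/|D|\qquad(v\in\Gamma).$$
So the $v$--weight of a monomial $m$ is $|D|\ord_vm$. Also, by
\eqref{eq:char}, $D$ acts on the $x_i$ as it does on the $Y_i$ in
\ref{ss:action}.

\begin{lemma}\label{le:extend}
  Let $S$ be a subtree of $T$. Let $(a_u)_{u\in S}$ be integers,
  balanced at each vertex of $S\cap\Gamma$ all of whose neighbors lie
  in $S$. Then there is a $D$--invariant Laurent monomial $m$ with
  $\ord_um=a_u$ for all $u\in S$.
\end{lemma}
\begin{proof}
  If $S\ne T$, choose $v\in S$ with a neighbor outside $S$. Adjoin all
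  missing neighbors of $v$ and give them integer values, chosen to
  satisfy \eqref{eq:balance} if $v\in\Gamma$. Each new vertex has only
  one neighbor in the enlarged tree, so no condition arises there. We
  may therefore assume $S=T$. Then $m=\prod x_i^{a_{*_i}}$ has the
  given orders, and it is invariant by \eqref{eq:char}.
\end{proof}

\section{Leading terms on branches of the resolution}
\label{sec:leading}

For adjacent $v,w\in T$ let $p_{vw}$ be the point $E_v\cap E_w$. The
\emph{branch} $T_{vw}$ is the component of $T-\{v\}$ containing $w$.
Put
$$K_{vw}=\{p_{vw}\}\cup\bigcup_{u\in T_{vw}\cap\Gamma}E_u\,.$$
This is a point if $w$ is an arrowhead, and a connected compact curve
otherwise. By a \emph{function along} a set $K\subset\tilde X$ we mean
a germ along $K$ of a meromorphic function that is holomorphic off
$B$. An invariant Laurent monomial is a function along any $K_{vw}$.

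Choose coordinates $\xi,\eta$ at $p_{vw}$ with $E_v=\{\xi=0\}$ and
$E_w=\{\eta=0\}$. A function $f\ne0$ along $p_{vw}$ has a Laurent
expansion $\sum c_{ab}\,\xi^a\eta^b$. Its \emph{leading exponent}
$\nu_{vw}(f)$ is the lexicographically least pair $(a,b)$ with
$c_{ab}\ne0$. Thus
$$\nu_{vw}(f)=(a,b)\quad\Longrightarrow\quad a=\ord_vf,\quad
b\ge\ord_wf,$$
and $b=\ord_wf$ when $f$ is an invariant Laurent monomial. If $f$ and
$g$ have the same leading exponent, then $f-\lambda g$ is zero or has
a larger one, for a suitable $\lambda\in\C$.

Suppose $w\in\Gamma$ and $g\ne0$ is a function along $E_w$. Write
$\nu_{wu}(g)=(c,r_u)$ for $u\sim w$. The divisor
$\operatorname{div}(g)-cE_w$ has degree $-cE_w^2$ on $E_w$. Its local
intersection number with $E_w$ is $r_u$ at $p_{wu}$, and is
non-negative at all other points. Hence
\begin{equation}\label{eq:degree}
  cE_w^2+\sum_{u\sim w}r_u\le0 .
\end{equation}

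\begin{theorem}\label{th:leading}
  Let $v,w\in T$ be adjacent and let $f\ne0$ be a function along
  $K_{vw}$. Then there is an invariant Laurent monomial $m$ with
  $$\nu_{vw}(m)=\nu_{vw}(f),\qquad
  \ord_um\ge\ord_uf\quad\text{for all }u\in T_{vw}.$$
\end{theorem}
\begin{proof}
  Let $\nu_{vw}(f)=(a,b)$. We use induction on the size of $T_{vw}$.
  If $w$ is an arrowhead, Lemma \ref{le:extend} gives an $m$ with
  orders $a$ at $v$ and $b$ at $w$, which suffices.

  Otherwise let $w_1,\dots,w_k$, $k\ge1$, be the neighbors of $w$
  other than $v$. Let $W$ be the set of functions $g\neq 0$ along
  $K_{vw}$ with
  $$\nu_{vw}(g)=(a,b),\qquad
  \ord_ug\ge\ord_uf\quad\text{for all }u\in T_{vw}.$$
  It contains $f$, and we must show that it contains an invariant
  Laurent monomial. For $g\in W$ write $\nu_{wv}(g)=(c,r_0)$ and
  $\nu_{ww_j}(g)=(c,r_j)$. Then
  $$\ord_wf\le c\le b,\qquad r_0\ge a,\qquad
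  r_j\ge\ord_{w_j}f\quad(j\ge1).$$
  By \eqref{eq:degree}, only finitely many pairs $(c,r_1)$ occur.
  \emph{Choose $g\in W$ with $(c,r_1)$ lexicographically maximal.}

  By induction there is, for each $j\ge 1$, an invariant Laurent
  monomial $m_j$ that has orders $c$ at $w$ and $r_j$ at $w_j$, and
  whose orders on $T_{ww_j}$ are at least those of $g$. Put
  $$a'=-cE_w^2-r_1-\dots-r_k\,.$$
  Lemma \ref{le:extend}, with $S=T_{vw}\cup\{v\}$, gives an invariant
  Laurent monomial $m$ that has order $a'$ at $v$, order $c$ at $w$,
  and the same orders as $m_j$ on each $T_{ww_j}$. By
  \eqref{eq:degree},
  $$a'\ge r_0\ge a .$$

  If $a'>a$, then $g-\lambda m\in W$ for every $\lambda\in\C$. But
  $\nu_{ww_1}(m)=\nu_{ww_1}(g)$, so a suitable $\lambda$ increases
  $(c,r_1)$, contrary to the choice of $g$. Therefore $a'=r_0=a$. Now
  $\nu_{wv}(g)=(c,a)$ shows that $\xi^a\eta^c$ occurs in the expansion
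  of $g$ at $p_{vw}$. So $b\le c$, and hence $b=c$. Thus
  $\nu_{vw}(m)=(a,b)$ and $m\in W$.
\end{proof}

\section{Proof of the End Curve Theorem}\label{sec:proof}

A \emph{monomial}, without the word ``Laurent,'' has non-negative
exponents. We use the same letter for a monomial in the $Y_i$ and the
corresponding monomial in the $x_i$.

\subsection{The semigroup and congruence conditions}

\begin{proposition}\label{prop:admissible}
  Let $v$ be a node and $w\sim v$. There is a monomial $M$ in the
  variables $x_i$ with $*_i\in T_{vw}$ such that
  $$\ord_uM=\ell_{vu}/|D|+\epsilon_u\qquad(u\in\Gamma),$$
  where the $\epsilon_u$ are integers, zero for $u\notin T_{vw}$ and
  positive for $u\in T_{vw}$, and $\epsilon_w=1$.
\end{proposition}
\begin{proof}
  Choose two further neighbors $w',w''$ of $v$. By Lemma
  \ref{le:extend} there is an invariant Laurent monomial $\phi$ with
  order $1$ at $w'$, order $-1$ at $w''$, and order $0$ at $v$, at its
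  other neighbors, and on $T_{vw}$. It restricts to a rational
  function of degree one on $E_v$. It is holomorphic near $K_{vw}$,
  hence constant on $K_{vw}$. So $f=\phi-\phi(p_{vw})$ vanishes on
  $K_{vw}$ and has $\nu_{vw}(f)=(0,1)$.

  Let $m$ be given by Theorem \ref{th:leading} for this $f$. Put
  $\epsilon_u=\ord_um$ on $T_{vw}$ and $\epsilon_u=0$ on the rest of
  $T$. These integers have the stated properties and are non-negative
  at the arrowheads. As $\ord_vm=0$, the left side of
  \eqref{eq:balance} for $(\epsilon_u)$ is $1$ at $v$ and $0$ at all
  other vertices of $\Gamma$. For $(\ell_{vu}/|D|)$, extended by zero
  to the arrowheads, it is $-1$ at $v$ and $0$ elsewhere. The sum of
  the two families is therefore balanced, so it is the family of
  orders of $M=\prod x_i^{\epsilon_{*_i}}$.
\end{proof}

The monomial $M$ has $v$--weight $\ell_{vv}$, so it is admissible. By
\eqref{eq:char} its character does not depend on $w$. This proves the
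semigroup and congruence conditions.

\subsection{Generation by monomials}

\begin{proposition}\label{prop:generate}
  Let $f\in\calO_V$ be a nonzero eigenfunction. Then $f$ lies in the
  ideal $\fa$ generated by the monomials $m$ with
  $\ord_um\ge\ord_uf$ for all $u\in\Gamma$.
\end{proposition}
\begin{proof}
  Choose $N$ so large that $x_1^N$ and $x_2^N$ are among these
  monomials. Let $\chi$ be the character of $f$, and let $F$ be the
  space of $\chi$--eigenfunctions $g\in\calO_V$ with
  $\ord_ug\ge\ord_uf$ on $\Gamma$. Suppose $F\not\subset\fa$. There is
  then a largest $a$, necessarily less than $N$, such that some
  $g\in F\setminus\fa$ is divisible by $x_1^a$. By normality, any such
  $g$ has $\ord_{*_1}g=a$.

  Fix a Laurent monomial $n$ with character $\chi$ (see
  \ref{ss:action}), and write $\nu(g)=\nu_{*_1v_1}(g/n)$. Apply
  Theorem \ref{th:leading} to $g/n$ along $K_{*_1v_1}=E$ and multiply
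  the result by $n$. This gives a Laurent monomial $m$ with character
  $\chi$, with $\nu(m)=\nu(g)$, and with $\ord_um\ge\ord_ug$ on all of
  $T$. So $m$ is a monomial, lies in $F\cap\fa$, and is divisible by
  $x_1^a$. We may thus replace $g$ by $g-\lambda m$ and increase
  $\nu(g)$. The first entry of $\nu(g)$ is fixed by the maximality of
  $a$, so the second one grows. Repeating this, we can make $g/x_1^a$
  vanish to as high an order as we wish on every branch of the curve
  $\{x_1=0\}$.

  The ring $R=\calO_V/(x_1)$ is reduced, since $V$ is normal and $x_1$
  vanishes to order one. Its conductor contains all elements of the
  normalization that have high order on every branch. As $x_2$ is not
  identically zero on any branch, the same is true of $x_2^NR$. After
  finitely many steps we therefore have
  $$g=x_1^ax_2^Nh+x_1^{a+1}h',\qquad h,h'\in\calO_V.$$
  Projecting to the $\chi$--eigenspace, we may assume that both
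  summands lie in it. The first is then in $F\cap\fa$, so the second
  is in $F\setminus\fa$. This contradicts the maximality of $a$.
\end{proof}

The maximal ideal of $\calO_V$ is spanned by eigenfunctions whose
orders on $\Gamma$ are positive. By the proposition it is generated by
$x_1,\dots,x_t$. So the equivariant homomorphism
$$P:=\C\{Y_1,\dots,Y_t\}\longrightarrow\calO_V,\qquad Y_i\mapsto x_i,$$
is surjective. Let $I$ be its kernel. If $\Gamma$ has no node, then
$t=2$ and $I=0$ for reasons of dimension, and the theorem is proved.
We assume from here on that there is a node.

\subsection{The equations}\label{ss:equations}
Let $v$ be a node with neighbors $w_1,\dots,w_\delta$, numbered so
that $v_1\in T_{vw_1}$. Let $M_1,\dots,M_\delta$ be the monomials of
Proposition \ref{prop:admissible} and $\chi$ their common character.

For $j<\delta$ the invariant function $M_j/M_\delta$ restricts to a
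function on $E_v$ with divisor $p_{vw_j}-p_{vw_\delta}$. Hence the
restrictions of $M_1/M_\delta,\dots,M_\delta/M_\delta$ span a space of
dimension two, and any two of them are independent. Let the rows of
the $(\delta-2)\times\delta$ matrix $(a_{ij})$ be a basis of the
linear relations among them. No nonzero relation involves only two of
the functions, so all maximal minors of $(a_{ij})$ are nonzero.

Put $L_i=\sum_ja_{ij}M_j$. The function $L_i(x)/M_\delta$ vanishes on
$E_v$. It is holomorphic near $K_{vw_1}$, so it vanishes on this
connected compact curve too, and in particular on $E_{v_1}$. Thus
$$|D|\ord_vL_i(x)>\ell_{vv},\qquad |D|\ord_{v_1}L_i(x)>\ell_{vv_1}.$$
By Proposition \ref{prop:generate} there is $H_i\in P$ with
$L_i+H_i\in I$, all of whose monomials have
\begin{equation}\label{eq:higher}
  v\text{--weight}>\ell_{vv}\quad\text{and}\quad
  v_1\text{--weight}>\ell_{vv_1}.
\end{equation}
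Since $I$ is $D$--stable, we may discard the monomials of $H_i$ whose
character is not $\chi$. Doing this at every node, we obtain an
equivariant system of splice equations. It generates an ideal
$J\subset I$.

\subsection{The equations generate the ideal}\label{ss:ideal}
We use the weighted B\'ezout formula \cite[\S12.3]{agv}: if $s$
convergent power series in $s$ variables of positive weights have
initial forms whose only common zero is the origin, then the colength
of the ideal they generate is the product of the weights of the
initial forms divided by the product of the weights of the variables.

Set $Y_1=0$ and give $Y_2,\dots,Y_t$ their $v_1$--weights. By
Proposition \ref{prop:admissible}, at a node $v$ the monomials
$M_2,\dots,M_\delta$ have $v_1$--weight $\ell_{vv_1}$, while $M_1$ has
larger $v_1$--weight. In view of \eqref{eq:higher}, the initial forms
of the equations at $v$ are
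$$\sum_{j=2}^{\delta}a_{ij}M_j\,,\qquad i=1,\dots,\delta-2.$$

Consider a common zero of all these forms, for all nodes. We claim
that in each branch of $T$ not containing $*_1$ the coordinates are
either all zero or all nonzero. Argue by induction on the size of the
branch; only a branch that begins with a node $v$ needs attention. By
induction, for $j\ge2$ the monomial $M_j$ vanishes if and only if all
coordinates in $T_{vw_j}$ do. By the condition on minors, if one of
$M_2,\dots,M_\delta$ vanishes then they all do. This proves the claim.

In particular, the initial forms together with $Y_2$ vanish only at
the origin. The B\'ezout formula gives
$$\dim P/(J,Y_1,Y_2)
=\frac{\ell_{v_1v_2}\prod_{v\text{ node}}\ell_{v_1v}^{\,\delta_v-2}}
{\prod_{j=2}^t\ell_{v_1v_j}}
=\ell_{v_1v_2}\prod_{u\in\Gamma-\{v_1\}}\ell_{v_1u}^{\,\delta_u-2}.$$
By Lemma \ref{le:product} below this number is $\ell_{v_1v_2}$, and by
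Lemma \ref{le:length} so is $\dim P/(I,Y_1,Y_2)$. Hence
$I\subset J+(Y_1,Y_2)$.

Since $V$ is a normal surface, the system of parameters $x_1,x_2$ is a
regular sequence in $P/I$, and so $I\cap(Y_1,Y_2)=(Y_1,Y_2)I$. It
follows that $I=J+(Y_1,Y_2)I$, and $I=J$ by Nakayama's lemma. Thus $V$
is defined by an equivariant system of splice equations in
$x_1,\dots,x_t$, and $X=V/D$ is a splice quotient. \qed

\section{Computations with linking numbers}\label{sec:comp}

\begin{lemma}\label{le:product}
  $\prod_{u\in\Gamma-\{v_1\}}\ell_{v_1u}^{\,\delta_u-2}=1$.
\end{lemma}
\begin{proof}
  Expand the product by \eqref{eq:cramer}. A weight $d_{vw}$ can occur
  only if $v\ne v_1$ and $v_1\notin\Gamma_{vw}$. It is then a factor
  of $\ell_{v_1u}$ exactly when $u=v$, or $u$ lies in one of the
  $\delta_v-2$ components of $\Gamma-\{v\}$ that contain neither $v_1$
  nor $w$. If such a component has $q$ vertices, their valencies in
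  $\Gamma$ add up to $2(q-1)+1$, so the sum of $\delta_u-2$ over the
  component is $-1$. The exponent of $d_{vw}$ is therefore
  $(\delta_v-2)-(\delta_v-2)=0$.
\end{proof}

\begin{lemma}\label{le:length}
  $\dim\calO_V/(x_1,x_2)=\ell_{v_1v_2}$.
\end{lemma}
\begin{proof}
  The left side is the sum of the orders of $x_2$ on the branches of
  the reduced curve $\{x_1=0\}$. The normalizations of these branches
  cover $C_1$ with degrees that add up to $|D|$. The function
  $x_2^{|D|}$ on $\tilde X$ restricts to a function of order
  $\ell_{v_1v_2}$ on $C_1$. So a branch of degree $k$ contributes
  $k\,\ell_{v_1v_2}/|D|$.
\end{proof}

\begin{example}
  The two-node example in \cite[Section 1]{nw3} has equations
  $$Y_1^3+Y_2^2+Y_4^3=0,\qquad Y_2^5+Y_3^3+Y_4^2=0.$$
  The $v_1$--weights of $Y_2,Y_3,Y_4$ are $9,4,6$. The initial forms
  in \ref{ss:ideal} are $Y_2^2+Y_4^3$ and $Y_3^3+Y_4^2$, of weights
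  $18$ and $12$, and Lemma \ref{le:product} says that
  $18\cdot12=9\cdot4\cdot6$. Setting $Y_1=Y_2=0$ leaves
  $\C\{Y_3,Y_4\}/(Y_4^3,\,Y_3^3+Y_4^2)$, which has dimension
  $9=\ell_{v_1v_2}$.
\end{example}

\section{Corollaries}\label{sec:cor}

Two known results come with the proof.

\begin{corollary}[Braun \cite{braun}]
  Under the hypothesis of the End Curve Theorem, for any rational
  numbers $(c_v)_{v\in\Gamma}$ the ideal of $\calO_V$ spanned by the
  eigenfunctions with $\ord_v\ge c_v$ for all $v$ is generated by
  monomials in the $x_i$.
\end{corollary}
\begin{proof}
  This is immediate from Proposition \ref{prop:generate}.
\end{proof}

\begin{corollary}[Okuma \cite{okuma06}]
  Every rational surface singularity is a splice quotient.
\end{corollary}
\begin{proof}
  The link of a rational singularity is a $\Q$HS, and a divisor on its
  resolution that has degree zero on every $E_v$ is principal
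  \cite{artin}. So for any end curve $C_i$ the divisor
  $|D|\,C_i+\sum_v\ell_{vv_i}E_v$ is the divisor of an end curve
  function.
\end{proof}

\end{document}
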